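\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ux}{\underline{\xi}}
\newcommand{\uz}{\underline{\zeta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Dimension in exact uniform approximation]{Hausdorff and packing dimension in exact uniform approximation to an arbitrary order}
\author{Claude}
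\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\geq 2$ and let $\Phi$ be any positive function with $\liminf Q^{1/m}\Phi(Q)\leq 1$. We prove that the totally irrational vectors in $\Rm$ whose order of uniform approximation is exactly $\Phi$ have the same Hausdorff dimension, and the same packing dimension, as all totally irrational vectors that are uniformly $\Phi$-approximable. The hypothesis on $\Phi$ is necessary, and no monotonicity or regularity is assumed. The ordinary exponent of approximation may be prescribed as well. As a consequence we remove one hypothesis from a theorem of Schleischitz and relax another, as he had anticipated, and we improve his metrical estimates. In particular, the Liouville vectors with any given Dirichlet constant have packing dimension at least $m^2/(m+1)$, which is the best bound valid for all constants.
\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J13, 11J06, 11J83, 37A17}

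\section{Exact uniform approximation}

Let $m\geq 2$. For $x\in\Rm$ write $|x|$ for its maximum norm and $\Vert x\Vert$ for its distance from $\Z^m$. For $\ux\in\Rm$ put
\[
\psi_{\ux}(Q)=\min_{1\leq q\leq Q}\Vert q\ux\Vert,\qquad
\Theta(\ux)=\limsup_{Q\to\infty}Q^{1/m}\psi_{\ux}(Q),
\]
with $q$ an integer. Dirichlet's Theorem says that $\psi_{\ux}(Q)\leq Q^{-1/m}$, so the Dirichlet constant $\Theta(\ux)$ lies in $[0,1]$. If it vanishes, $\ux$ is called singular. The upper and lower limits of $-\log\psi_{\ux}(Q)/\log Q$ are the ordinary exponent $\lambda(\ux)$ and the uniform exponent $\widehat\lambda(\ux)$, and $\ux$ is a Liouville vector if $\lambda(\ux)=\infty$. We call $\ux$ totally irrational if it lies on no rational affine hyperplane.

\begin{definition}
For $\Phi:\mathbb{N}\to(0,\infty)$, let $\D_m(\Phi)$ be the set of totally irrational $\ux\in\Rm$ with $\psi_{\ux}(Q)<\Phi(Q)$ for all large integers $Q$. The vectors of exact order $\Phi$ form the subset
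\[
\E_m(\Phi)=\Bigl\{\ux\in\D_m(\Phi):\ \limsup_{Q\to\infty}\frac{\psi_{\ux}(Q)}{\Phi(Q)}=1\Bigr\}.
\]
For an interval $J\subseteq[1/m,\infty]$, possibly a single point, let $\W_m(J)=\{\ux:\lambda(\ux)\in J\}$.
\end{definition}

After work of Akhunzhanov and Shatskov~\cite{as} on the Euclidean plane and of Beresnevich, Guan, Marnat, Ram\'irez and Velani~\cite{bgmrv}, Schleischitz~\cite{sch} proved that $\Theta$ takes every value in $[0,1]$, each on a set of Liouville vectors of packing dimension at least $m-1$. His general result~\cite[Theorem~2.2]{sch} shows that $\E_m(\Phi)$ contains uncountably many Liouville vectors under three hypotheses: $(d1)$ $\Phi(Q)<Q^{-1/m}$ for large $Q$, $(d2)$ $Q^{1/(m-1)}\Phi(Q)\to\infty$, and a regularity condition $(d3)$ that excludes sudden drops of $\Phi$. If moreover $\Phi(Q)\gg Q^{-\omega}$, these vectors have packing dimension at least $m(1-\omega)$. For the Hausdorff dimension of a level set of $\Theta$ he obtained the lower bound $3m/8-o(m)$.

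Agin and Weiss~\cite{aw} then showed that the Dirichlet spectrum is an interval for matrices of any format other than $1\times1$ and for all norms. They also treat continuous decreasing approximating functions, and obtain dense uncountable sets without metrical information. Hussain, Schleischitz and Ward~\cite{hsw} gave lower bounds for the dimension of level sets for linear forms and certain matrices, when the constant is small. More is known if the order is not prescribed exactly. See~\cite{cc,yz} for the sets $\{\Theta\leq c\}$ with small $c$, and~\cite{bcc,dfsu} for the level sets of $\widehat\lambda$.

In ordinary approximation, passing to the exact order does not lower the Hausdorff dimension, under suitable conditions on the approximating function. This was proved by Bugeaud~\cite{bug} on the line and by Bandi and de Saxc\'e~\cite{bds} for vectors, see also~\cite{hlw}. We establish the counterpart for uniform approximation.

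\section{Dimension of the sets of exact order}

Write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension.

\begin{theorem}\label{main}
Let $m\geq2$, and let $\Phi:\mathbb{N}\to(0,\infty)$ be any function with
\begin{equation}\label{eq:hyp}
\liminf_{Q\to\infty}Q^{1/m}\Phi(Q)\leq1.
\end{equation}
Then
\[
\dim_H\E_m(\Phi)=\dim_H\D_m(\Phi),\qquad \dim_P\E_m(\Phi)=\dim_P\D_m(\Phi),
\]
and $\E_m(\Phi)$ is non-empty whenever $\D_m(\Phi)$ is. These claims remain true if both sets are intersected with $\W_m(J)$, for any interval $J\subseteq[1/m,\infty]$.
\end{theorem}

Since $\E_m(\Phi)\subseteq\D_m(\Phi)$, the conclusion is optimal. If \eqref{eq:hyp} fails, then $\E_m(\Phi)$ is empty by Dirichlet's Theorem, so the hypothesis is necessary. The restriction to totally irrational vectors is needed too, as we explain after Corollary~\ref{c3}.

The theorem allows us to estimate the size of $\E_m(\Phi)$ by constructions that control $\psi_{\ux}$ from above only. Our first application strengthens~\cite[Theorem~2.2]{sch}.

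\begin{corollary}\label{c1}
Assume \eqref{eq:hyp} and $Q\Phi(Q)\to\infty$. Then the Liouville vectors in $\E_m(\Phi)$ have packing dimension at least $1$. If $\Phi(Q)\gg Q^{-\omega}$ with $\omega\in[1/m,1)$, their packing dimension is also at least
\[
\frac{m}{m-\omega}\cdot m(1-\omega).
\]
\end{corollary}

Thus $(d3)$ can be omitted and $(d2)$ can be replaced by $Q\Phi(Q)\to\infty$. Both improvements were proposed in~\cite[\S~5.4]{sch}. The two numerical bounds occur in~\cite[\S~3]{dfsu} for the level sets of $\widehat\lambda$. For the Dirichlet spectrum we obtain the following.

\begin{corollary}\label{c2}
Let $c\in[0,1]$. Among the totally irrational vectors of any set $\W_m(J)$, those with $\Theta(\ux)=c$ have the same Hausdorff and packing dimension as those with $\Theta(\ux)\leq c$. Moreover,
\begin{align}
\dim_P\{\ux:\Theta(\ux)=c,\ \lambda(\ux)=\infty\}&\geq\frac{m^2}{m+1},\label{eq:liou}\\
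\dim_H\{\ux:\Theta(\ux)=c,\ \lambda(\ux)=\lambda\}&\geq\frac{m}{1+\lambda},\qquad \frac1m\leq\lambda<\infty.\label{eq:ord}
\end{align}
\end{corollary}

For $c=0$ there is equality in \eqref{eq:liou}, because the singular vectors have packing dimension $m^2/(m+1)$ by~\cite[Theorem~3.1]{dfsu}. Estimate \eqref{eq:ord} should be compared with~\cite[Theorem~2.4]{sch}, which requires $\lambda>(1+\sqrt5)/2$ and gives a bound of order $m/(2\lambda)$.

\begin{corollary}\label{c3}
For $\omega\in[1/m,1]$, the totally irrational vectors with $\widehat\lambda(\ux)=\omega$ have the same Hausdorff and packing dimension as those with $\widehat\lambda(\ux)\geq\omega$. In particular both dimensions are non-increasing in $\omega$. If $\Phi(Q)=Q^{-\omega+o(1)}$ with $1/\sqrt2\leq\omega<1$, then
\[
\dim_H\E_2(\Phi)=2(1-\omega).
\]
\end{corollary}

For example, $\dim_H\E_2(\Phi)=1/2$ for $\Phi(Q)=Q^{-3/4}$. On a rational line we have $\psi_{\ux}(Q)\ll1/Q$. Admitting such lines would therefore raise the dimension of $\D_2(\Phi)$ to $1$ without adding any vector of exact order.

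\section{Some remarks on the method and on other norms}

We follow the trajectory of $\ux$ in the space of lattices. A small modification at a late time changes the rest of the trajectory, asymptotically, by an element of the centralizer of the flow, which we call the holonomy. Sparse modifications cost no dimension (\S~\ref{prep}). In \S~\ref{steer} and \S~\ref{bound} we accumulate holonomy until the inequality $\psi_{\ux}<\Phi$ becomes sharp. This is done while the denominators decrease, which is why jumps of $\Phi$ do no harm. Vectors that are too well approximable for a bounded holonomy to matter are handled in \S~\ref{loose}, by rearranging templates in the sense of Das, Fishman, Simmons and Urba\'nski~\cite{dfsu}.

Joining nearby trajectories is a classical device of hyperbolic dynamics, and the study of the resulting holonomies goes back to Brin~\cite{brin}. The centralizer plays a central role in recent work on the Lagrange spectrum by Kleinbock~\cite{kl} and by Cheung, Wang and Zhang~\cite{cwz}. An intermediate value argument, there along rational subspaces, underlies~\cite{aw}. Lemma~\ref{transfer} is an elementary substitute for the point-to-set principle~\cite{ll}.

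The shape of the norm matters only in the choice of $\mathscr{Q}$ in \S~\ref{prep} and in Lemma~\ref{box}. Take any norm on $\Rm$, scaled so that the largest first minimum of a unimodular lattice is $1$. Choosing $\mathscr{Q}=\mathbb{N}$, and an extremal lattice in place of $\Z^m$ in Lemma~\ref{box}, gives Theorem~\ref{main} for this norm whenever $\limsup Q^{1/m}\Phi(Q)\leq1$. We do not treat larger functions for general norms, nor systems of linear forms.

\section{Proof of Theorem~\ref{main}: Preparations}\label{prep}

By \eqref{eq:hyp} there is an infinite set $\mathscr{Q}\subseteq\mathbb{N}$ that contains all $Q$ with $\Phi(Q)\leq Q^{-1/m}$ and satisfies
\begin{equation}\label{eq:Q}
\Phi(Q)\leq(1+o(1))Q^{-1/m},\qquad Q\in\mathscr{Q}.
\end{equation}
Outside $\mathscr{Q}$ the inequality $\psi_{\ux}(Q)<\Phi(Q)$ is automatic. Until the end of \S~\ref{loose} the letter $Q$ ranges over $\mathscr{Q}$, and vectors $\ux,\uz$ are totally irrational unless we speak of open sets. We abbreviate $\D=\D_m(\Phi)$, $\E=\E_m(\Phi)$ and $\W=\W_m(J)$. The symbol $\dim$ stands for either $\dim_H$ or $\dim_P$, with $\dim\emptyset=-\infty$.

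\subsection{Lattices}
Let $d=m+1$ and write points of $\R^d$ as $(x,q)$. We call $\Rm=\Rm\times\{0\}$ horizontal and the multiples of $e_d=(0,1)$ vertical. Matrices carry the operator norm induced by the maximum norm. Put
\[
g_t=\begin{pmatrix}e^{t/d}I&0\\0&e^{-mt/d}\end{pmatrix},\qquad
u(x)=\begin{pmatrix}I&x\\0&1\end{pmatrix},\qquad
\bar u(y)=\begin{pmatrix}I&0\\y&1\end{pmatrix},
\]
and $\Lambda_{\ux}=u(\ux)\Z^d$, $\Lambda_{\ux}(t)=g_t\Lambda_{\ux}$. The group $Z$ of $m\times m$ matrices with positive determinant is embedded in $\SL_d(\R)$ by $z(x,q)=(zx,q/\det z)$. It contains the $g_t$ and commutes with them. The notation $\det z$ always refers to the $m\times m$ matrix. A lattice $\Lambda'$ is \emph{$\ve$-close} to $\Lambda$ if $\Lambda'=n\Lambda$ with $|n-I|\leq\ve$.

Let $\mu_1\leq\dots\leq\mu_d$ denote successive minima, and define $P^{\ux}=(P_1,\dots,P_d)$ by
\[
P_j(t)=t/d-\log\mu_j(\Lambda_{\ux}(t)),\qquad t\geq0.
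\]
We use the following standard facts. We have $\sum P_j(t)=t+O(1)$ and $\limsup P_1(t)/t=\lambda(\ux)/(1+\lambda(\ux))$. Total irrationality is equivalent to $P_d\to\infty$, and singularity to $P_1-P_d\to\infty$. The set
\[
\G(\ux)=\{k\in\{1,\dots,m\}:\ P_k-P_{k+1}\text{ is unbounded}\}
\]
is empty precisely when $\ux$ is badly approximable. We call $\ux$ \emph{rich} if $1,m\in\G(\ux)$, and \emph{loose} if $\psi_{\ux}(KQ)/\Phi(Q)\to0$ for some $K\geq1$.

Every $n\in\SL_d(\R)$ with positive lower right entry factors as
\begin{equation}\label{eq:fac}
n=\begin{pmatrix}A&a\\b&c\end{pmatrix}=u(x)\,w\,\bar u(y),\qquad x=\frac ac,\quad y=\frac bc,\quad w=w(n)=A-\frac{ab}{c}\in Z.
\end{equation}
If $\Lambda_{\ux}(t)=n\Lambda_{\uz}(t)$, then $\ux'=\ux-e^{-t}x$ satisfies
\begin{equation}\label{eq:splice}
\Lambda_{\ux'}(s)=u(-e^{s-t}x)\Lambda_{\ux}(s)=w\,\bar u(e^{t-s}y)\Lambda_{\uz}(s),\qquad s\in\R.
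\end{equation}
For $n$ near $I$, the new trajectory thus follows that of $\ux$ up to time $t$ and that of $\uz$ afterwards. We say that we \emph{switch} from $\ux$ to $\uz$ at time $t$.

We call $\ux'$ a \emph{conjugate} of $\ux$ with \emph{holonomy} $z\in Z$ if $\Lambda_{\ux'}=z\bar u(y)\Lambda_{\ux}$ for some $y$. This is an equivalence relation. It means that $u(\ux')\gamma=z\bar u(y)u(\ux)$ for some $\gamma\in\SL_d(\Z)$, and then $\gamma$ maps the line through $(-\ux,1)$ to the line through $(-\ux',1)$. Hence the conjugates of the elements of a set form a set of the same dimension. As $P^{\ux'}-P^{\ux}$ is bounded, conjugates share $\lambda$ and $\G$. Conjugates of loose vectors are clearly loose.

Let $\sigma(\Lambda,Q)$ be the least $\sigma$ such that $\Lambda$ has a non-zero point with $|x|\leq\sigma\Phi(Q)$ and $|q|\leq\sigma Q$. At the time $s_Q=\log(Q/\Phi(Q))$, which tends to infinity with $Q$, the flow turns this box into a cube. Therefore
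\begin{equation}\label{eq:cube}
\sigma(\Lambda',Q)\leq(1+\ve)\sigma(\Lambda,Q)\qquad\text{if $g_{s_Q}\Lambda'$ is $\ve$-close to $g_{s_Q}\Lambda$.}
\end{equation}
In particular the functions $z\mapsto\log\sigma(z\Lambda,Q)$ are equicontinuous, and
\[
\sigma_{\ux}(z)=\limsup_{Q\to\infty}\sigma(z\Lambda_{\ux},Q)
\]
is continuous on $Z$. We call $\ux$ \emph{safe} if $\sigma_{\ux}(I)<1$. Safe vectors lie in $\D$, and a conjugate of $\ux$ with holonomy $z$ is safe if and only if $\sigma_{\ux}(z)<1$.

\begin{lemma}\label{safe}
Every $\ux\in\D\setminus\E$ has a safe conjugate.
\end{lemma}

\begin{proof}
Since $\limsup\psi_{\ux}/\Phi<1$, we have $\sigma_{\ux}(\theta I)<1$ for $\theta>1$ close to $1$. By Dani and Raghavan~\cite{dr}, the $\SL_d(\Z)$-orbit of an $m$-tuple of linearly independent vectors in $\R^d$ is dense in $(\R^d)^m$ if their span contains no non-zero rational vector. This applies to the rows of $(I\,|\,\ux)$. So $(I\,|\,\ux)\gamma^{-1}=z^{-1}(I\,|\,\ux')$ for some $\gamma,\ux'$ and some $z$ arbitrarily near $\theta I$. Then $\ux'$ is a conjugate with holonomy $z$.
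\end{proof}

\subsection{Moves}
The stabilizer of $\Lambda_{\ux}(t)$ consists of the matrices
\[
n(\ux,t,\gamma)=g_tu(\ux)\gamma u(-\ux)g_{-t},\qquad\gamma\in\SL_d(\Z).
\]
Deep in the cusp very many of them have bounded norm, and we first thin them out. For positive integers $t,B$, partition $\Rm$ into cubes $R$ of side $e^{-t}$. Changing $\ux$ within $R$ conjugates all $n(\ux,t,\gamma)$ by one matrix $u(x)$ with $|x|\leq1$. By taking a maximal separated set at the centre of $R$, we can thus fix a set $\Gamma(t,B,R)\subseteq\SL_d(\Z)$, of cardinality bounded in terms of $B$, such that
\begin{equation}\label{eq:net}
\begin{gathered}
\text{if $\ux\in R$ and $|n(\ux,t,\gamma)|\leq B$, then}\\
|n(\ux,t,\gamma')-n(\ux,t,\gamma)|\leq1/B\quad\text{for some }\gamma'\in\Gamma(t,B,R).
\end{gathered}
\end{equation}
A \emph{$(t,B)$-move} replaces $\ux\in R$ by the conjugate $\ux'$ given by \eqref{eq:splice} with $\uz=\ux$ and $n=n(\ux,t,\gamma)$, where $\gamma\in\Gamma(t,B,R)$, $|n|\leq B$ and $c\geq1/B$. There are constants $C_B\geq e^B$ with these properties.
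\begin{itemize}
\item[(M1)] $|\ux'-\ux|\leq C_Be^{-t}$, and $|P^{\ux'}-P^{\ux}|\leq\log C_B$ at all times.
\item[(M2)] The vectors that some $(t,B)$-move sends into a given ball can be covered by $C_B$ balls of the same radius.
\end{itemize}
Indeed, (M1) follows from \eqref{eq:splice} and implies (M2) for radii at least $e^{-t}$. For smaller radii only $O_B(1)$ pairs $(R,\gamma)$ occur. After magnification by $e^t$ about the centre of $R$, each acts as a projective map with a unimodular matrix of norm $O_B(1)$, and both $\ux$ and $\ux'$ have norm $O_B(1)$. The inverse map is therefore $O_B(1)$-Lipschitz on the points in question.

A finite or infinite sequence $\ux_0,\ux_1,\dots$, in which $\ux_i$ arises from $\ux_{i-1}$ by a $(t_i,B_i)$-move, is \emph{sparse} if
\[
t_{i+1}\geq2t_i,\qquad C_{B_1}\cdots C_{B_i}\leq e^{\sqrt{t_i}}
\]
for all $i$. Its limit, or its last term, is called a \emph{descendant} of $\ux_0$.

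\begin{lemma}\label{transfer}
A vector and its descendants have the same ordinary exponent. For any $\mathcal{S}\subseteq\Rm$, the vectors having a descendant in $\mathcal{S}$ form a set of dimension at most $\dim\mathcal{S}$.
\end{lemma}

\begin{proof}
Let $\ux_\infty$ be the descendant. For a large integer $N$, let $i$ be the number of moves with $t_j\leq N$. By (M1), $|\ux_\infty-\ux_i|\ll e^{\sqrt N-N}$. So $P^{\ux_\infty}(N)$ and $P^{\ux_0}(N)$ both equal $P^{\ux_i}(N)+O(\sqrt N)$, which proves the first claim.

There are $N^{O(\log N)}$ possible lists $(t_j,B_j)_{j\leq i}$. Apply (M2) repeatedly to each of them. We find that the vectors with a descendant in a given ball of radius $e^{-N}$ are covered by $e^{O(\sqrt N)}$ balls of that radius. This gives the second claim for Hausdorff and upper box dimension, and by countable decomposition for packing dimension.
\end{proof}

We say that a safe vector $\ux$ can be \emph{steered} into a set $\mathcal{A}$ if the following holds. Let $U$ be a neighborhood of $\ux$, and let $Q_1$ be such that
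\begin{equation}\label{eq:keep}
\psi_{\ux}(Q)<\Phi(Q),\qquad Q\geq Q_1.
\end{equation}
Then every finite sparse sequence ending at $\ux$ extends to a finite sparse sequence ending at a safe vector in $U\cap\mathcal{A}$ that satisfies \eqref{eq:keep} with the same $Q_1$.

\begin{lemma}\label{iterate}
Let $\ux$ be safe and let $\mathcal{A}_1,\mathcal{A}_2,\dots$ be open subsets of $\Rm$. If every safe conjugate of $\ux$ can be steered into every $\mathcal{A}_i$, then $\ux$ has a descendant $\ux_\infty\in\D\cap\bigcap\mathcal{A}_i$ with $\G(\ux_\infty)\supseteq\G(\ux)$.
\end{lemma}

\begin{proof}
Fix $Q_1$ with \eqref{eq:keep}, enumerate the rational hyperplanes, and put $U_0=\Rm$. At stage $i$, steer the current conjugate into $U_{i-1}\cap\mathcal{A}_i$. Choose an open neighborhood $U_i$ of the new conjugate whose closure lies in $U_{i-1}\cap\mathcal{A}_i$ and misses the $i$-th hyperplane. Make it so small that its points satisfy $\psi(Q)<\Phi(Q)$ for $Q_1\leq Q\leq i$, as well as $\sup(P_k-P_{k+1})>i$ for all $k\in\G(\ux)$. The resulting descendant lies in every $U_i$.
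\end{proof}

We shall use the decreasing sequence of open sets
\[
\T_i=\{\ux\in\Rm:\ \psi_{\ux}(Q)>(1-1/i)\Phi(Q)\text{ for some }Q\geq i\},
\]
which satisfies $\D\cap\bigcap\T_i\subseteq\E$. Call $z\in Z$ \emph{$i$-tight} for $\ux$ if there are $\alpha>1-1/i$ and $\beta>1$ such that, for infinitely many $Q$, the lattice $z\Lambda_{\ux}$ has no non-zero point with $|x|\leq\alpha\Phi(Q)$, $|q|\leq\beta Q$. This is an open condition on $z$. Every conjugate with $i$-tight holonomy lies in $\T_i$, since $\bar u(y)$ changes $q$ by $O(|x|)$ only.

\section{Proof of Theorem~\ref{main}: Controlling the holonomy}\label{steer}

\subsection{Drifts}
Let $\mathscr{F}$ be the countable family of all finite intersections, including the empty one, of the sets
\[
F(\K,\theta,Q_0)=\{\uz:\ \sigma(z\Lambda_{\uz},Q)\leq\theta\text{ for all }z\in\K,\ Q\geq Q_0\}.
\]
Here $\theta$ is rational and $\K\subseteq Z$ is a finite union of compact boxes with rational vertices.

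\begin{definition}
Let $\ux\in F\in\mathscr{F}$. An \emph{$(F,\ve)$-detour} of $\ux$ at time $t\in\mathbb{N}$ is an element $n=u(x)w\bar u(y)$ of the stabilizer of $\Lambda_{\ux}(t)$, with $|x|\leq\ve$ and $|w-I|\leq\ve$, such that for each $s\geq t$ the lattice $w\bar u(e^{t-s}y)\Lambda_{\ux}(s)$ is $\ve$-close to $\Lambda_{\uz}(s)$ for some $\uz\in F$. If such detours at times tending to infinity converge to a matrix $n$, we call $w(n)$ \emph{$(F,\ve)$-available}.

An $m\times m$ matrix $X$ is a \emph{drift} of $\ux$ if for every $F\in\mathscr{F}$ containing $\ux$ and every $\ve>0$ there are $\tau\in(0,\ve)$ and $(F,\ve)$-available $w_1,w_2$ with
\[
|w_1w_2-I-\tau X|\leq\ve\tau.
\]
Let $S_{\ux}\subseteq Z$ be the semigroup generated by the matrices $\exp X$, where $X$ is a finite sum of drifts and has non-negative trace.
\end{definition}

The identity is always available, and positive multiples of drifts are drifts. Hence, for a column $a$ and a row $b$,
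\begin{equation}\label{eq:rank}
I+ab\in S_{\ux}\qquad\text{if $ab$ is a drift and $ba\geq0$.}
\end{equation}

\begin{proposition}\label{steering}
Let $\ux$ be safe and have a drift of positive trace. Let $\mathcal{O}\subseteq Z$ be an open set meeting $S_{\ux}$, and let $i\geq1$. Then $\ux$ can be steered into the union of $\T_i$ and the set of its conjugates with holonomy in $\mathcal{O}$.
\end{proposition}

\begin{proof}
\underline{Step 1}: Consider a path in $Z$ that starts at $I$ and consists of finitely many arcs $s\mapsto z\exp(sX)$, with $X$ a sum of drifts. Assume $\sigma_{\ux}<1$ on the path. We show that $\ux$ can be steered to conjugates with holonomy arbitrarily near its endpoint.

By the Lie product formula we may assume that each $X$ is a drift. By equicontinuity there is a set $F=F(\K,\theta,Q_0)$ containing $\ux$, with $\theta<1$ and with the path in the interior of $\K$. For small $\ve$, the definition of a drift yields a finite list of $(F,\ve)$-available elements whose partial products follow the path to its endpoint with error $O(\ve)$. It thus suffices to prove the following. Let $\ux'$ be a conjugate of $\ux$ with holonomy $z\in\K$ that satisfies \eqref{eq:keep}, and let $w$ be $(F,\ve)$-available. Then for every large $B$ there are $(t,B)$-moves, with $t$ arbitrarily large, from $\ux'$ to a conjugate $\ux''$ of $\ux$ that has holonomy $zw+O(1/B)$ and satisfies \eqref{eq:keep}. Here the constants in $O(1/B)$ may depend on the detours defining $w$, but not on $t$.

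Let $n=u(x)\tilde w\bar u(y)$ be one of these detours, at a very late time $t$. We have $\Lambda_{\ux'}(s)=p_s\Lambda_{\ux}(s)$ with $p_s=z\bar u(e^{-s}y_0)\to z$. The matrix $p_tnp_t^{-1}$ stabilizes $\Lambda_{\ux'}(t)$. By \eqref{eq:net} there is a $(t,B)$-move from $\ux'$ with matrix $znz^{-1}+O(1/B)$. For the resulting $\ux''$, formula \eqref{eq:splice} gives
\[
\Lambda_{\ux''}(t)=u(-x')p_t\Lambda_{\ux}(t)=h\,z\tilde w\,\bar u(y)\Lambda_{\ux}(t).
\]
Here $x'=O_{\K}(\ve)+O(1/B)$, and $h=I+O(1/B)$ has vanishing upper right block. The holonomy is therefore as claimed.

Take $B$ large in terms of $\ve$ and the detours. For $s\geq t$, conjugation by $g_{s-t}$ does not increase $|h-I|$, so $\Lambda_{\ux''}(s)$ is $O_{\K}(\ve)$-close to $z\Lambda_{\uz}(s)$ for some $\uz\in F$. The same holds with $\uz=\ux$ for $s_1\leq s\leq t$, where $s_1$ does not depend on $t$. By \eqref{eq:cube}, we get $\sigma(\Lambda_{\ux''},Q)\leq(1+O_{\K}(\ve))\theta<1$ for all $Q$ beyond a bound independent of $t$. For the finitely many remaining $Q\geq Q_1$, inequality \eqref{eq:keep} persists because $\ux''\to\ux'$ as $t\to\infty$.

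\underline{Step 2}: Write an element of $\mathcal{O}\cap S_{\ux}$ as a product of exponentials, and add to each exponent a small multiple of a drift of positive trace. We obtain a path $z(s)$ of the above shape from $I$ into $\mathcal{O}$, along which $\det z(s)$ strictly increases. If $\sigma_{\ux}<1$ on the whole path, Step~1 applies.

Otherwise let $s_0>0$ be the first parameter with $\sigma_{\ux}(z(s_0))=1$. For $s$ slightly below $s_0$ we have $z(s)=hz(s_0)$ with $h$ near $I$ and $\det h<1$. For any $\theta<1$ there are then infinitely many $Q$ such that $z(s)\Lambda_{\ux}$ has no non-zero point with
\[
|x|\leq\frac{\theta}{|h^{-1}|}\Phi(Q),\qquad |q|\leq\frac{\theta}{\det h}\,Q.
\]
Choosing $\theta>\det h$, we see that $z(s)$ is $i$-tight. Now apply Step~1 to the path up to $s$.
\end{proof}

\subsection{Drifts from excursions to the cusp}

\begin{lemma}\label{cusp}
Let $k\in\G(\ux)$. There are integers $t_j\to\infty$ with the following properties. The ratio $\mu_k/\mu_{k+1}$ of $\Lambda_{\ux}(t_j)$ tends to $0$. The span $V_j$ of the vectors realizing its first $k$ minima converges to a space $V$ that is not horizontal and does not contain $e_d$. If $V_-=V\cap\Rm$ and $V_+$ is the projection of $V$ to $\Rm$, then every $m\times m$ matrix that vanishes on $V_-$ and has image in $V_+$ is a drift of $\ux$.
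\end{lemma}

Note that $V_-\subset V_+$, with dimensions $k-1$ and $k$.

\begin{proof}
Take times $t_j'\to\infty$ at which $\mu_k/\mu_{k+1}\to0$. Choose $k$ independent vectors $v$ of $\Lambda_{\ux}(t_j')$ of norm at most $\mu_k$. By Mahler's duality, the dual lattice contains $d-k$ independent forms $\phi$ of norm $\ll1/\mu_{k+1}$. Then $|v||\phi|\to0$, so the integers $\phi(v)$ vanish for large $j$.

Transport these vectors and forms by the flow, and let $V_j(t)$ be the span of the $v$ at time $t$. The minimum of $|x|$ over $(x,1)\in V_j(t)$ has the form $e^t\rho_j$. Total irrationality gives $\rho_j>0$. The shortest vector of $\Lambda_{\ux}(t_j')$ comes from a point $(x,q)\in\Lambda_{\ux}$ with $|x|\ll e^{-t_j'/d}$ and hence $|q|\geq1$, so $\rho_j\to0$. Put $t_j=\lfloor-\log\rho_j\rfloor$ and $V_j=V_j(t_j)$. Since $e^{t_j}\rho_j\asymp1$, a subsequence of the $V_j$ converges to a space $V$ as in the statement.

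On $V_j$ and on its annihilator, the norm is now comparable to the norm of the first $m$ coordinates. The product of these partial norms of $v$ and $\phi$ is invariant under the flow. So $|v||\phi|\to0$ at time $t_j$ too. A lattice vector outside $V_j$ has norm at least $1/\max|\phi|$, which proves the claims on the minima.

The rank one maps $v\phi$ tend to $0$ and span the space of all maps that vanish on $V_j$ and have image in $V_j$. If $N$ is an integer combination of them, then $N^2=0$ and $I+N$ stabilizes $\Lambda_{\ux}(t_j)$. Hence, for any $N$ that vanishes on $V$ and has image in $V$, the matrix $I+\tau N$ is a limit of elements of these stabilizers. For small $\tau$ these elements are $(F,O(\tau))$-detours, for any $F$ containing $\ux$. By \eqref{eq:fac} we have $w(I+\tau N)=I+\tau X+O(\tau^2)$, where $X$ is the upper left block of $N$. So $X$ is a drift. Finally, $V$ projects onto $V_+$ and the annihilator of $V$ restricts onto that of $V_-$, so all the stated matrices occur.
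\end{proof}

\subsection{Drifts of badly approximable vectors}
Here the drifts come from other trajectories that pass nearby. Identify $\R^{2m}$ with the pairs $(a,b)$ of a column and a row.

\begin{lemma}\label{bad}
There is a set $\X$ of badly approximable vectors, closed under conjugation and with $\dim_P\X\leq m-1$, such that the following holds. If $\ux\notin\X$ is badly approximable, then every two-dimensional subspace $\Pi\subseteq\R^{2m}$ contains a pair $(a,b)\neq0$ for which $-ab$ is a drift of $\ux$.
\end{lemma}

\begin{proof}
Fix $F\in\mathscr{F}$, a rational plane $\Pi$, a small rational $\ve>0$, and one of the compact sets $\mathcal{C}=\{\mu_1\geq1/j\}$ of unimodular lattices. A \emph{$(\rho,\eta,L)$-encounter} of $\ux$ with $\uz$ at time $t_0$ consists of integers $t_0\leq t_1\leq t_2\leq t_0+L$ such that
\begin{itemize}
\item the two trajectories are $\eta$-close at the times $t_0$ and $t_2$;
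\item $\Lambda_{\ux}(t_1)=n\Lambda_{\uz}(t_1)$ with $|n-I|\leq\ve$, where the off-diagonal part $(a,b)$ of $n$ has norm $r\geq\rho$ and distance at most $\ve r$ from $\Pi$.
\end{itemize}

\underline{Step 1}: We show that, outside a set of packing dimension at most $m-1$, every $\ux\in F$ with forward trajectory in $\mathcal{C}$ has this property:
\begin{itemize}
\item[$(\ast)$] There is $\rho>0$ such that for every $\eta>0$ there is $L$ for which $\ux$ has $(\rho,\eta,L)$-encounters with elements of $F$ at arbitrarily late times.
\end{itemize}
Let $s>m-1$. It is enough to find $\rho$, and for each $\eta$ a number $L$, such that a bounded set $F'$ has upper box dimension at most $s$ whenever its elements have trajectories in $\mathcal{C}$ and no encounters with each other after a given time. Indeed, the vectors violating $(\ast)$ lie in countably many such sets.

Let $\ve'$ be sufficiently small in terms of $\ve$ and the injectivity radius of $\mathcal{C}$, and put $\rho=\ve'e^{-T}$ with $T\in\mathbb{N}$. Cover $\mathcal{C}$ by finitely many charts
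\[
\{z\,u(x)\bar u(y)\Lambda:\ |z-I|\leq\ve',\ |(x,y)|\leq\ve'\}.
\]
Two lattices in one chart, whose coordinates $(x,y)$ differ by $v$, are related by a matrix $n=I+O(\ve')$ with off-diagonal part $v+O(\ve'|v|)$. Subdivide the charts according to the class of $(x,y)$ in $\R^{2m}/\Pi$, to precision $\ve'\rho$. This partitions $\mathcal{C}$ into at most $C_1e^{(2m-2)T}$ pieces, with $C_1$ independent of $T$. For two lattices in one piece, either $n$ is as required in an encounter, or its off-diagonal part has norm below $\rho$.

Suppose that the latter holds for $\Lambda_{\ux}(t)$ and $\Lambda_{\uz}(t)$, and that $|\ux-\uz|\leq\ve'e^{-(t-T)}$. Both $g_{-T}ng_T$ and $u(e^{t-T}(\ux-\uz))$ are $I+O(\ve')$ and map $\Lambda_{\uz}(t-T)$ to $\Lambda_{\ux}(t-T)$. They are therefore equal. Thus $n=u(e^t(\ux-\uz))$ and $|\ux-\uz|\leq\ve'e^{-(t+T)}$.

Put $L=2MT$ with $M\in\mathbb{N}$, and take a subset of $F'$ of diameter at most $\ve'e^{-t_0}$, with $t_0$ large. Sort its elements by their positions at the times $t_0$ and $t_0+L$, to precision $\eta$, and by the pieces they visit at the times $t_0+T,t_0+3T,\dots,t_0+L-T$. There are at most $C_2(\eta)(C_1e^{(2m-2)T})^M$ classes. As there are no encounters, the preceding paragraph applies $M$ times within each class, and shows that its diameter is at most $\ve'e^{-(t_0+L)}$. By iteration, the upper box dimension of $F'$ is at most
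\[
m-1+\frac{\log C_1}{2T}+\frac{\log C_2(\eta)}{2MT}.
\]
This is less than $s$ if we choose first $T$ large, and then $M$ large in terms of $\eta$.

\underline{Step 2}: Let $\ux$ satisfy $(\ast)$, take $\eta=\ve\rho^2$, and consider an encounter with $\uz\in F$. Switch from $\ux$ to $\uz$ at time $t_0$. By \eqref{eq:splice}, the new trajectory is at $(I+O(\eta))n^{-1}\Lambda_{\ux}(t_1)$ at time $t_1$. Switching back to $\ux$ there gives a conjugate with holonomy $w(n^{-1})+O(\eta)$. Alternatively, switch to $\uz$ at $t_1$ and back to $\ux$ at $t_2$. The matrix of the second switch is $w(n)\bar u(y)(I+O(\eta))$ with $y=O(\ve)$, so the holonomy is $w(n)+O(\eta)$.

Both conjugates are within $O(\ve e^{-t_0})$ of $\ux$, and their trajectories are at each time $O(\ve)$-close to that of $\ux$ or of $\uz$. So they arise from $(F,O(\ve))$-detours at time $t_0$, of norm $O(e^L)$. Let $t_0\to\infty$ along a subsequence on which $n$ and both detours converge. In the notation of \eqref{eq:fac} we have $w(n^{-1})=A^{-1}$. We obtain $(F,O(\ve))$-available $w_1,w_2$ with
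\[
w_1w_2=I-\frac{A^{-1}ab}{c}+O(\eta)=I-r^2a_0b_0+O(\ve r^2),
\]
where $(a_0,b_0)$ is a unit vector in $\Pi$ and $0<r\ll\ve$. The implied constants depend only on $m$.

\underline{Step 3}: Let $\X$ consist of all conjugates of the exceptional vectors of Step~1, for the countably many choices of $F,\Pi,\ve,\mathcal{C}$. Let $\ux\notin\X$ be badly approximable and let $\Pi$ be any plane. Choose rational planes $\Pi_j\to\Pi$, rationals $\ve_j\to0$, and a decreasing sequence of sets $F_j\in\mathscr{F}$ containing $\ux$ such that every member of $\mathscr{F}$ containing $\ux$ includes some $F_j$. Any limit point of the pairs $(a_0,b_0)$ from Step~2 has the required property.
\end{proof}

\section{Proof of Theorem~\ref{main}: Reaching the exact order}\label{bound}

\subsection{Vectors that are not rich}

\begin{proposition}\label{gaps}
Let $\ux\notin\X$ be safe and not rich. Then $\ux$ has a descendant $\ux_\infty\in\D$ with $\ux_\infty\in\E$ or $\G(\ux_\infty)\supsetneq\G(\ux)$.
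\end{proposition}

\begin{proof}
In each case below we name indices $p<p'$ for which $P_p-P_{p'}$ is bounded. We show that $\ux$ has a drift of positive trace, and that the continuous function
\[
f(z)=\limsup_{t\to\infty}\frac{\mu_{p'}(z\Lambda_{\ux}(t))}{\mu_p(z\Lambda_{\ux}(t))}
\]
is unbounded on $S_{\ux}$. The same then holds for all safe conjugates of $\ux$. By Proposition~\ref{steering}, they can be steered into $\T_i\cup\{\sup(P_p-P_{p'})>i\}$, and Lemma~\ref{iterate} completes the proof.

Case 1: $\G(\ux)=\emptyset$. Take $(p,p')=(1,d)$. Let $\Delta$ be a limit point of the trajectory. Its orbit is bounded in both time directions. So no proper non-zero subspace that is rational with respect to $\Delta$ is horizontal or contains $e_d$, as its covolume would tend to $0$ in one direction. A rational subspace of dimension at most $d-2$ hence meets $\Rm$ in dimension at most $m-2$. Choose a plane $\Pi_0\subseteq\Rm$ that meets all these countably many subspaces trivially. Let $a\mapsto a^\perp$ be a quarter turn of $\Pi_0$. Apply Lemma~\ref{bad} to the planes of pairs $(a,-a^T)$ and $(a,-(a^\perp)^T)$, with $a\in\Pi_0$. We get a drift of positive trace, and a drift $ab\neq0$ with $a\in\Pi_0$ and $ba=0$.

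The smallest rational subspace $R$ containing $a$ has dimension at least $d-1$. It differs from the kernel of $(x,q)\mapsto bx$, which contains $e_d$. So this form does not vanish on $R$. By Kronecker's Theorem, $(\Delta\cap R)+\R_{>0}a$ is dense in $R$. Hence there are $(x,q)\in\Delta$ and $\tau>0$ with $bx>0$ and with $(x+\tau a,q)$ arbitrarily small. This vector is the image of $(x,q)$ under $I+(\tau/bx)ab$, which lies in $S_{\ux}$ by \eqref{eq:rank}. Thus $f$ is unbounded on $S_{\ux}$.

Case 2: $k=\min\G(\ux)>1$. Take $(p,p')=(1,k)$ and apply Lemma~\ref{cusp}, which in particular provides drifts of positive trace. As $\mu_k/\mu_1$ is bounded, a subsequence of the rescaled lattices $\Lambda_{\ux}(t_j)\cap V_j$ converges to a lattice in $V$. Let $L$ be its projection to $V_+$. Consider the times $t_j+s$, letting first $j$ and then $s$ tend to infinity. This shows $f(z)\geq\mu_k(zL)/\mu_1(zL)$.

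Choose $a_0\in V_+$ and a row $b$ vanishing on $V_-$ with $ba_0=1$. If $bL$ is discrete, take $z=I+\tau a_0b$ with $\tau$ large. It fixes $L\cap V_-\neq\{0\}$ and multiplies the covolume of $L$ by $1+\tau$. Otherwise choose $v\in L$ with $bv\neq0$ very small, and take $z=I+ab$ with $a=a_0-v/(bv)\in V_-$. It preserves the covolume and maps $v$ to $(bv)a_0$. Either way $z\in S_{\ux}$, and $f(z)$ is as large as we wish.

Case 3: $1\in\G(\ux)$ and $k=\max\G(\ux)<m$. Take $(p,p')=(k+1,d)$ and again apply Lemma~\ref{cusp}. By duality, $\mu_d/\mu_{k+1}$ is comparable to the ratio $\mu_{d-k}/\mu_1$ of the dual lattice. Argue as in Case~2 with the dual vectors that annihilate $V_j$, and with $s\to-\infty$. We find a lattice $L$ of rank $d-k\geq2$, spanning the rows that vanish on $V_-$, such that $f(z)\gg\mu_{d-k}(Lz^{-1})/\mu_1(Lz^{-1})$. Pick $a\in V_+$ and $b\in L$ with $ba=1$, and let $z=I+\tau ab\in S_{\ux}$. Then $z^{-1}$ divides both $b$ and the covolume of $L$ by $1+\tau$. Since the rank is at least two, $f(z)\to\infty$ as $\tau\to\infty$.
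\end{proof}

\subsection{Rich vectors}

\begin{lemma}\label{box}
Let $\Delta\subseteq\R^d$ be a lattice of covolume at least $1$ with no non-zero vertical vector of norm at most $1$, and let $\alpha<1$. There is $z\in Z$ with $\det z>1$ such that $z\Delta$ has no non-zero point with $|x|\leq\alpha$, $|q|\leq1$.
\end{lemma}

\begin{proof}
We choose a primitive vector $(v,r)\in\Delta$ with $r>1$. If $\Delta$ has a non-zero vertical vector, take $v=0$. Otherwise at most one rational plane contains $e_d$, and as $d\geq3$ we can take $(v,r)$ outside it. The projection $\pi(x,q)=x-qv/r$ maps $\Delta$ onto a lattice $L\subseteq\Rm$ of covolume at least $1/r$.

Given $\ve>0$, there is $A\in Z$ with $AL=\Z^m$ and $|Av|\leq\ve$. This is clear if $v=0$. Otherwise $v$ is parallel to no vector of $L$, so the values at $v$ of the dual lattice of $L$ are dense. Take a primitive dual vector $\phi_1$ with $0<|\phi_1(v)|\leq\ve$ and complete it to a basis. Subtracting multiples of $\phi_1$, we achieve $|\phi_j(v)|\leq\ve$ for all $j$. Up to a sign, these are the rows of $A$.

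A non-zero $(x,q)\in\Delta$ with $|q|<r$ has $\pi(x,q)\neq0$, whence $|Ax|\geq1-\ve$. Let $z=\theta A$, with $\theta>0$ such that $\det z=r'\in(1,r)$. As $\det A\leq r$, we have $\theta^m\geq r'/r$. So $z$ works if $\ve$ is small and $r'$ is close to $r$.
\end{proof}

\begin{proposition}\label{rich}
Every safe rich vector that is not loose has a descendant in $\E$.
\end{proposition}

\begin{proof}
The hypotheses pass to safe conjugates. By Lemma~\ref{cusp} with $k=1$ and $k=m$, there are $a_0\neq0$ and $b_0\neq0$ such that all matrices $a_0b$ and $ab_0$ are drifts of our vector $\ux$. Some of them have positive trace. By Proposition~\ref{steering} and Lemma~\ref{iterate}, it suffices to find an $i$-tight element of $S_{\ux}$ for each $i$.

We first claim that $S_{\ux}$ contains a subgroup $H$ of $\SL_m(\R)$ such that
\begin{equation}\label{eq:epi}
\SL_m(\R)\Delta\subseteq\overline{H\Delta}\qquad\text{for every lattice }\Delta\subseteq\R^d.
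\end{equation}
If $b_0a_0\neq0$, then in a suitable basis all multiples of the matrix units $E_{1j}$ and $E_{j1}$ are drifts, and we can take $H=\SL_m(\R)$. If $b_0a_0=0$, then in a suitable basis all multiples of the $E_{1j}$ and $E_{jm}$ are drifts. Let $H$ be the connected group whose Lie algebra is spanned by $E_{11}-E_{mm}$, the $E_{1j}$ with $j>1$, and the $E_{jm}$ with $j<m$. In a finite-dimensional representation of $\SL_m(\R)$, a vector fixed by $H$ is a highest weight vector of weight zero for the copy of $\SL_2(\R)$ in the coordinates $1,m$. So it is fixed by that group, which together with $H$ generates $\SL_m(\R)$. This means that $H$ is epimorphic in $\SL_m(\R)$. Shah and Weiss~\cite{sw} proved that for connected real algebraic groups $H<G<G'$ with $H$ epimorphic in $G$, every closed $H$-invariant subset of the quotient of $G'$ by a lattice is $G$-invariant. This gives \eqref{eq:epi}.

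As $\ux$ is not loose, there are $\kappa>0$ and $Q_j\to\infty$ with $\psi_{\ux}(2Q_j)\geq\kappa\Phi(Q_j)$. For large $j$ the lattices
\[
\Delta_j=\{(x/\Phi(Q_j),\,q/Q_j):\ (x,q)\in\Lambda_{\ux}\}
\]
have no non-zero point with $|x|<\kappa$, $|q|\leq2$. Their covolume is at least $1-o(1)$ by \eqref{eq:Q}. A subsequence converges, uniformly on compact sets, to a discrete subgroup with no non-zero vertical vector of norm below $2$. If its rank is less than $d$, adjoin long vectors orthogonal to it and to each other. In all cases the limit lies in a lattice $\Delta$ as in Lemma~\ref{box}.

Take $z$ from that lemma, with $1-1/i<\alpha<1$. Choose $h\in S_{\ux}$ with $\det h=\det z$. By \eqref{eq:epi}, $z\Delta$ lies in the closure of $Hh\Delta$. Having no non-zero point in a compact box is an open condition. Hence there are $z'\in Hh\subseteq S_{\ux}$ and $\beta>1$ such that $z'\Delta$ has no non-zero point with $|x|\leq\alpha$, $|q|\leq\beta$. The same holds for $z'\Delta_j$ with $j$ large, so $z'$ is $i$-tight.
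\end{proof}

\section{Proof of Theorem~\ref{main}: Loose vectors}\label{loose}

\subsection{Templates}
A \emph{template} is a continuous piecewise linear map $P=(P_1,\dots,P_d)$ on $[0,\infty)$ with the following properties. The components are non-decreasing, $P_1\geq\dots\geq P_d$, and their sum has slope $1$. On any interval where $P_j>P_{j+1}$, the sum $P_1+\dots+P_j$ is concave with slopes in $\{0,1\}$.

Outside a discrete set of times, the increasing components form one maximal block $P_a=\dots=P_b$ of equal components, and we put $\delta_P(t)=b-1$. Let $\underline\delta(P)$ and $\overline\delta(P)$ be the lower and upper limits of $t^{-1}\int_0^t\delta_P$. Under the substitution $f_j(mt/d)=t/d-P_j(t)$, these are the $m\times1$ templates of~\cite{dfsu} and their contraction rates. They generalize the systems of Schmidt and Summerer~\cite{ss} and Roy~\cite{roy}. We use the variational principle of~\cite[\S~4]{dfsu}, including its uniform version.

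\begin{theorem}[Das, Fishman, Simmons, Urba\'nski]\label{var}
\begin{itemize}
\item[(i)] A non-empty Borel set in $\Rm$ of Hausdorff (packing) dimension greater than $s$ contains a vector $\ux$ such that $P^{\ux}$ is at bounded distance from a template $P$ with $\underline\delta(P)>s$ (respectively $\overline\delta(P)>s$).
\item[(ii)] For every $\ve>0$ there is $C$ such that, for every template with $P(0)=0$, the set of $\ux\in\Rm$ with $\sup|P^{\ux}-P|\leq C$ has Hausdorff dimension at least $\underline\delta(P)-\ve$ and packing dimension at least $\overline\delta(P)-\ve$.
\end{itemize}
\end{theorem}

Put $Y_P(s)=\sup\{P_1(t):\ t-P_1(t)\leq s\}$. For $P=P^{\ux}$, the number $e^{-P_1(t)}$ is the minimum of $\max\{|x|,e^{-t}|q|\}$ over the non-zero points of $\Lambda_{\ux}$, and so $Y_P(s)=-\log\psi_{\ux}(e^s)$ for large $s$. Consequently, $\sup|P^{\ux}-P|\leq C$ implies
\begin{equation}\label{eq:Y}
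Y_P(s-C)-C\leq-\log\psi_{\ux}(e^s)\leq Y_P(s+C)+C\qquad\text{for large }s.
\end{equation}

Let $P$ be a template with $P_d\to\infty$. Call $T$ \emph{suitable} if $P_1(T)=P_2(T)$ and $P_1$ has positive slope just after $T$. There are arbitrarily large suitable times. Indeed, $P_1>P_2$ cannot hold on a half-line, as then $P_1$ or $P_d$ would be bounded. Given a late time at which $P_1$ increases, the last time up to it with $P_1=P_2$ is suitable, by concavity.

Assume $P(0)=0$, let $T$ be suitable and let $0\leq\ell<P_1(T)$. We define $P^{T,\ell}$ as the following path, parametrized by the sum of its coordinates. Minima are taken in each coordinate.
\begin{enumerate}
\item First run through $\min\{P(t),\ell\}$ for $0\leq t\leq T$.
\item Then run through $\min\{P(T),y\}$ for $\ell\leq y\leq P_1(T)$.
\item Finally run through $P(t)$ for $t\geq T$.
\end{enumerate}
It agrees with $P$ until $P_1$ exceeds $\ell$, and again from time $T$ on.

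\begin{lemma}\label{sort}
The map $\tilde P=P^{T,\ell}$ is a template. For all $t$ we have $\tilde P_1(t)\leq P_1(t)$ and $\int_0^t\delta_{\tilde P}\geq\int_0^t\delta_P$.
\end{lemma}

\begin{proof}
Consider an interval on which $\tilde P_j>\tilde P_{j+1}$. In phase (1) we have $P_j>P_{j+1}$ at the corresponding times, and a component of $\tilde P$ increases only if that of $P$ does. So $\tilde P_1+\dots+\tilde P_j$ has the same slope as $P_1+\dots+P_j$. In phase (2) its slope is $1$. Suppose the interval contains the passage from (1) to (2). Then $P_j(T)>P_{j+1}(T)$ and $P_1+\dots+P_j$ has slope $1$ just after $T$. By concavity, the slope is $1$ on the whole part of the interval in phase (1). Hence $\tilde P$ is a template.

Call a pair $(j,y)$ \emph{filled} by $P$ at time $t$ if $0<y<P_j(t)$. Its weight is the value of $\delta_P$ when $P_j$ passes through $y$, which is at least $j-1$. We ignore a discrete set of values $y$. The pairs filled at time $t$ have total length $t$, and the integral of their weights is $\int_0^t\delta_P$. No pair has smaller weight for $\tilde P$ than for $P$. Indeed, the increasing block is unchanged in phases (1) and (3), while in phase (2) it consists of all $j$ with $P_j(T)>y$. This settles the case $t\geq T$.

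For $t<T$ we have $\tilde P(t)=\min\{P(t'),y\}$ with some $t'\geq t$ and some $y$. Let $k$ be the number of indices $j$ with $P_j(t)>y$. A pair filled at time $t$ by $P$ but not by $\tilde P$ lies above height $y$. Its block is contained in $\{1,\dots,k\}$, so its weight is at most $k-1$. A pair filled by $\tilde P$ but not by $P$ has index $j>k$, so its weight is at least $k$. The two kinds of pairs have the same total length, and the inequality for the integrals follows. Finally, if $k\geq1$ then $\tilde P_1(t)\leq y<P_1(t)$. If $k=0$ then $\tilde P(t)\geq P(t)$ in each coordinate, with equal sums, so that $\tilde P(t)=P(t)$.
\end{proof}

\subsection{Reduction to vectors that are not loose}

\begin{proposition}\label{tight}
The dimension of the set of rich loose vectors in $\W$ is at most that of the set of safe rich vectors in $\W$ that are not loose.
\end{proposition}

\begin{proof}
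Let $s_0$ be less than the dimension of the first set, which is Borel. Let $0<\ve<1/2$ and take $C$ from Theorem~\ref{var}(ii). Put
\[
r_Q=\log Q-C-1,\qquad h_Q=-\log\Phi(Q)+C+1.
\]
By \eqref{eq:Q} we have $r_Q<mh_Q$ for large $Q$. Theorem~\ref{var}(i) gives a template $P$ whose relevant contraction rate exceeds $s_0$, at bounded distance from $P^{\ux}$ for a rich loose $\ux\in\W$. By \eqref{eq:Y}, $Y_P(r_Q+K)-h_Q\to\infty$ for some $K$. Adding a constant, we may assume $\sum P_j(t)=t$. Passing to $P(t+\tau)-\tau/d$ replaces $Y_P(s)$ by $Y_P(s+m\tau/d)-\tau/d$ for large $s$, so we may also assume
\begin{equation}\label{eq:room}
Y_P(r_Q)-h_Q\to\infty.
\end{equation}
Finally we arrange $P(0)=0$ by replacing the part before a large suitable time $T$ with the path $\min\{P(T),y\}$, $0\leq y\leq P_1(T)$. These changes do not affect the contraction rates, the value $\limsup P_1(t)/t$, or the unboundedness of $P_1-P_2$ and $P_m-P_d$.

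Fix $Q_0$ such that $Y_P(r_Q)>h_Q>0$ for $Q\geq Q_0$. For a large suitable $T$ put
\[
p=P_1(T),\qquad x(y)=\sum_{j=2}^d\min\{P_j(T),y\},\qquad
\ell=\max\{h_Q:\ Q\geq Q_0,\ r_Q<x(h_Q)\}.
\]
The function $x$ is bounded, so the maximum is over a finite set. We have $x(y)=my$ for $y\leq P_d(T)$, so any given large $Q$ belongs to this set once $T$ is large. Hence $\ell\to\infty$ as $T\to\infty$, and so does any $Q^\ast$ attaining the maximum. Since $r_{Q^\ast}<x(p)=T-P_1(T)$, we have $Y_P(r_{Q^\ast})\leq p$. Thus $p-\ell\to\infty$ by \eqref{eq:room}.

Let $\tilde P=P^{T,\ell}$. In phase (2), the pair $(t-\tilde P_1,\tilde P_1)$ runs through the points $(x(y),y)$, and $x$ has slope at least $1$ below $p=P_2(T)$. Therefore
\[
Y_{\tilde P}(s)=
\begin{cases}
\min\{Y_P(s),\ell\},& s\leq x(\ell),\\
x^{-1}(s),& x(\ell)\leq s<x(p),\\
Y_P(s),& s\geq x(p).
\end{cases}
\]
It follows that
\begin{equation}\label{eq:still}
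Y_{\tilde P}(r_Q)\geq h_Q,\qquad Q\geq Q_0.
\end{equation}
This is immediate if $h_Q\leq\ell$ or $r_Q\geq x(p)$, and otherwise $r_Q\geq x(h_Q)$ by the choice of $\ell$. On the other hand, $r_{Q^\ast}<x(\ell)$ gives
\begin{equation}\label{eq:touch}
Y_{\tilde P}(r_{Q^\ast}+K)\leq h_{Q^\ast}+K,\qquad0\leq K<p-\ell.
\end{equation}

The template $\tilde P$ again satisfies \eqref{eq:room}, so we can repeat the operation, with larger $Q_0$ and $T$, infinitely often. Each time we take $T$ so large that the modification starts far beyond the previous one and preserves the earlier instances of \eqref{eq:still} and \eqref{eq:touch}. If the untouched stretches are long enough, the limit template $P^\infty$ still has unbounded $P_1-P_2$ and $P_m-P_d$. By Lemma~\ref{sort} it then also has the same value $\limsup P_1(t)/t$ as $P$, and its contraction rates are at least those of $P$.

Let $\sup|P^{\uz}-P^\infty|\leq C$. Then $\uz$ is totally irrational and rich, and lies in $\W$. By \eqref{eq:Y} and \eqref{eq:still} we have $\psi_{\uz}(Q/e)\leq\Phi(Q)/e$ for large $Q$, so $\uz$ is safe. By \eqref{eq:Y} and \eqref{eq:touch}, for each $K\geq1$ we have $\psi_{\uz}(KQ^\ast)\gg_{K,C}\Phi(Q^\ast)$ along the sequence of the $Q^\ast$. So $\uz$ is not loose. By Theorem~\ref{var}(ii), these $\uz$ form a set of dimension at least $s_0-\ve$.

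This set is non-empty even if $s_0-\ve\leq0$. Indeed, the weights in the proof of Lemma~\ref{sort} show that $\int_0^t\delta_{P^\infty}\geq t-P^\infty_1(t)\geq t/2$ at suitable times, so its packing dimension is at least $1/2-\ve$.
\end{proof}

\section{Completion of the proof, and proof of the corollaries}

\subsection{Some explicit templates}

\begin{lemma}\label{ex}
\begin{itemize}
\item[(a)] For $\lambda\in[1/m,\infty)$, the totally irrational singular vectors with $\lambda(\ux)=\lambda$ have Hausdorff dimension at least $m/(1+\lambda)$.
\item[(b)] The totally irrational Liouville vectors with $\psi_{\ux}=o(\Phi)$ have packing dimension at least $1$ if $Q\Phi(Q)\to\infty$, and at least $m^2(1-\omega)/(m-\omega)$ if $\Phi(Q)\gg Q^{-\omega}$ with $\omega\in[1/m,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b_0=c_0=0$ and $c_{i-1}\leq b_i<a_i\leq c_i$, with $a_i\to\infty$. We build a template from cycles. The $i$-th cycle starts at $(c_{i-1},c_{i-1},b_{i-1},\dots,b_{i-1})$ and has four steps.
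\begin{enumerate}
\item $P_1$ rises to $a_i$.
\item $P_3=\dots=P_d$ rise to $c_{i-1}$, and then together with $P_2$ to $b_i$.
\item $P_2$ rises to $a_i$.
\item $P_1=P_2$ rise to $c_i$.
\end{enumerate}
The values of $\delta_P$ in these steps are $0,m,1,1$. For the values $s$ taken by $t-P_1(t)$ in this cycle,
\begin{equation}\label{eq:cycle}
Y_P(s)\geq\max\{a_i,\ s-(m-1)b_i\}.
\end{equation}
In each case below, the claim follows from Theorem~\ref{var}(ii) and \eqref{eq:Y}.

For (a), take $c_i=a_i$ and $b_i=a_i-i$, where $a_i-a_{i-1}\geq i^2$ and $\limsup a_i/a_{i-1}=m\lambda$. Then $P_1-P_d\to\infty$ and $\limsup P_1(t)/t=\lambda/(1+\lambda)$. The steps (3) up to time $t$ have total length $o(t)$. So $\int_0^t\delta_P=m(t-P_1(t))-o(t)$, and $\underline\delta(P)=m/(1+\lambda)$.

For the first bound in (b), take $b_i=c_{i-1}$ and $c_i=ia_i$. Choose $a_i\geq i(c_{i-1}+1)$ so large that $\log(Q\Phi(Q))\geq(m-1)b_i+i$ whenever $\log Q\geq a_i/2$. Then \eqref{eq:cycle} gives $Y_P(\log Q-C)+\log\Phi(Q)\to\infty$ for every $C$. The ends of the steps (1) show that $\limsup P_1(t)/t=1$, and the ends of the steps (4) show that $\overline\delta(P)\geq1$.

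For the second bound, let $\omega<\omega'<1$ and $\beta=(1-\omega')/((m-1)\omega')<1$. Take $c_i=a_i$ and $b_i=\beta a_i$, with $a_i/a_{i-1}\to\infty$. Then $Y_P(s)\geq\omega's$ by \eqref{eq:cycle}, and again $\limsup P_1(t)/t=1$. At the ends of the steps (2), the average of $\delta_P$ tends to
\[
\frac{m^2\beta}{1+m\beta}=\frac{m^2(1-\omega')}{m-\omega'}.
\]
Now let $\omega'\to\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $s=\dim(\E\cap\W)$. We must show $\dim(\D\cap\W)\leq s$. By our convention on the empty set, this includes the existence claim.

By Proposition~\ref{rich} and Lemma~\ref{transfer}, the safe rich vectors in $\W$ that are not loose have dimension at most $s$. By Proposition~\ref{tight}, so do the rich loose vectors in $\W$. Lemma~\ref{safe} extends the bound to all rich vectors of $\D\cap\W$.

Next we extend it to $(\D\cap\W)\setminus\X$, by downward induction on the cardinality of $\G(\ux)$. If this is $m$, then $\ux$ is rich. A vector of $(\D\cap\W)\setminus(\X\cup\E)$ that is not rich has a safe conjugate. By Proposition~\ref{gaps}, this conjugate has a descendant that lies in $\E\cap\W$, or lies in $\D\cap\W$ and has a larger set $\G$. In the latter case the descendant is not badly approximable, hence not in $\X$. Lemma~\ref{transfer} gives the inductive step.

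Finally suppose that $\X$ meets $\D\cap\W$. The elements of $\X$ are badly approximable, so $\Phi(Q)\gg Q^{-1/m}$ and $1/m\in J$. Then $(\D\cap\W)\setminus\X$ contains all totally irrational singular vectors with $\lambda(\ux)=1/m$. By Lemma~\ref{ex}(a),
\[
s\geq\frac{m^2}{m+1}>m-1\geq\dim\X.
\]
The theorem is proved.\qed

\subsection{Proof of Corollaries~\ref{c1}, \ref{c2} and~\ref{c3}}
Corollary~\ref{c1} follows from Lemma~\ref{ex}(b) and Theorem~\ref{main} with $J=\{\infty\}$.

The first claim of Corollary~\ref{c2} is trivial for $c=0$. For $c>0$ apply Theorem~\ref{main} to $\Phi(Q)=cQ^{-1/m}$. The totally irrational vectors with $\Theta<c$ lie in $\D_m(\Phi)$, and $\Theta=c$ on $\E_m(\Phi)$, so the claim follows. Estimates \eqref{eq:liou} and \eqref{eq:ord} are now consequences of Lemma~\ref{ex}, with $\Phi(Q)=Q^{-1/m}$ in part (b).

For Corollary~\ref{c3} take $\Phi(Q)=Q^{-\omega}$. The totally irrational vectors with $\widehat\lambda>\omega$ lie in $\D_m(\Phi)$, and $\widehat\lambda=\omega$ on $\E_m(\Phi)$, which gives the first claim. For $m=2$ and $1/\sqrt2\leq\omega<1$, the Hausdorff dimension in question is $2(1-\omega)$ by Bugeaud, Cheung and Chevallier~\cite{bcc}. If $\Phi(Q)=Q^{-\omega+o(1)}$, then for every $\ve>0$ the set $\D_2(\Phi)$ lies between the sets of totally irrational vectors with $\widehat\lambda\geq\omega+\ve$ and with $\widehat\lambda\geq\omega$. So its Hausdorff dimension is $2(1-\omega)$, and Theorem~\ref{main} applies.\qed

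\end{document}
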